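# Random constraint satisfaction: from rare success to errorless algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an arbitrary algorithm that finds a solution of a random constraint satisfaction problem with $n$ variables and $\alpha n$ constraints with probability $p>0$. We analyze BOOST, a simple procedure that uses $A$ as a black box. It always returns either a solution or an unsatisfiable subinstance. At every fixed density below $\alpha$, and for every $s\ge\ln(n/p)$, it halts within $\exp(s^{O(1)})$ steps and calls to $A$, except with probability $e^{-s}$. This holds for every Boolean constraint satisfaction problem, and for a class over larger domains that includes graph and hypergraph coloring. Hence, at quasi-polynomial time, solving an inverse quasi-polynomial fraction of the instances at one density makes every lower density easy on average in Levin's errorless sense. The method also tolerates adversarial constraints, and shows that below the threshold the obstructions to satisfiability are local.

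## 1. Introduction

Much of the interest in random satisfiability comes from the observation [9] that hard instances gather near a phase transition. This raises two questions: where do solutions exist, and where can they be found?

The first question is now well understood. Friedgut [14] proved that the threshold for $k$-SAT is sharp. The same was shown for coloring [2], and the Boolean problems with sharp thresholds were classified [11, 18]. The $k$-SAT threshold was located for large $k$ by Ding, Sly and Sun [12]. Its convergence for all $k$ was proved by Carenini [8], with another proof in [20], and Achlioptas and Vorobyev [3] have recently determined its value.

Work on the second question has mostly treated one algorithm, or one class of algorithms, at a time. For large $k$, solutions of $k$-SAT can be found up to density about $2^k\ln k/k$ [10]. The solution space shatters near that density [1], and low-degree algorithms fail at a constant multiple of it [7].

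There are also several meanings of "can be found". The weakest asks for success on a small but non-negligible fraction of the instances. The strongest is that of Levin [19] (see [6]): the answer must be correct on every instance, and a long running time is allowed only on a correspondingly rare set. An algorithm of the second kind must handle exactly the instances that a heuristic is free to ignore.

Istrate's study of random Horn formulas [17] shows why the second meaning is the natural goal. The threshold there is coarse, so throughout the critical region no algorithm can find solutions with probability tending to one. Positive unit resolution nevertheless decides every instance. That paper also suggests that the tractable thresholds are those of properties that nearly coincide with local ones.

In this paper we prove that, for constraints of bounded arity and at quasi-polynomial time, the weakest kind of algorithm yields the strongest at every lower density. Nothing is assumed about how the algorithm works, and the threshold may be sharp or coarse. Locality is the reason: a failure of an arbitrary algorithm can be confined to a few constraints, and repaired in their neighborhood.

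The closest earlier work is of two kinds.

- Etesami, Mahloujifar and Mahmoody [13] proved an algorithmic form of concentration of measure. Applied to $A$, it gives assignments that violate about $\sqrt{n\ln(1/p)}$ constraints, rather than solutions.
- Hardness self-amplification is known for problems such as planted clique [16] and learning parities with noise [4]. It increases the fraction of instances solved, using the planted or algebraic structure of the problem.

Sharp threshold theorems do not apply directly, since the success of an algorithm is not a monotone property. We know of no earlier reduction that obtains errorless average-case algorithms for random satisfiability or coloring from arbitrary heuristics.

## 2. Results

A *template* $\Gamma$ is a finite nonempty list of $k$-ary relations, $k\ge2$, over a domain $D$ of size $q\ge2$. It is *Boolean* if $q=2$. A *constraint* is a member of the list applied to an ordered tuple of $k$ distinct variables from $[n]$. We write $K$ for the number of possible constraints. An instance from $\Omega(n,m)$ consists of $m$ constraints chosen independently and uniformly.

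**Definition.** $\Gamma$ is *flexible* if, for every $R\in\Gamma$, position $i$ and value $a$, there are values $w_j$ ($j\ne i$) such that $R$ contains every tuple $x$ with $x_i=a$ and $x_j\ne w_j$ for all $j\ne i$.

Graph and hypergraph $q$-coloring are flexible: take $w_j=a$.

Fix $m$, and let $A$ be any randomized procedure that maps instances with $m$ constraints to assignments. A *trial on $G$*, where $|G|\le m$, adds $m-|G|$ random constraints to $G$, shuffles the result, and runs $A$. The algorithm BOOST, for inputs with at most $m$ constraints, is shown in Figure 1.

```
Procedure BOOST(Φ)

if a constant assignment satisfies Φ, return it
for b = 1, 2, 3, ...                            (stage b)
    if some set of at most b constraints of Φ is unsatisfiable
        return that set
    for every set X of at most b constraints of Φ
        repeat ⌈exp(3b²)⌉ times
            x := the output of a trial on Φ − X
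            if changing at most b values of x gives a solution of Φ
                return that solution
```
*Figure 1. Algorithm BOOST.*

Every answer of BOOST is correct, and it halts by stage $\max(n,|\Phi|)$ whatever $A$ does. Our main result is that it halts much sooner.

**Theorem 2.1.** *Let $\Gamma$ be Boolean or flexible, and let $\alpha>0$ and $0<\varepsilon<1$. There is a constant $C$ such that the following holds for all large $n$. Put $m=\lfloor\alpha n\rfloor$, and suppose that $A$ finds a solution of an instance from $\Omega(n,m)$ with probability $p>0$. Then for every $M\le(1-\varepsilon)m$ and every $s\ge\ln(n/p)$,*
$$\Pr_{\Phi\in\Omega(n,M)}\big[\mathrm{BOOST}(\Phi)\text{ does not halt by stage }s^C\big]\le e^{-s}.$$
*These stages use $\exp(s^{O(1)})$ steps and calls to $A$.*

Probabilities include the coins of the algorithms. The constants, and the meaning of "large $n$", depend only on $\Gamma,\alpha,\varepsilon$.

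Call a density $\alpha$ *reachable* if some algorithm running in time $\exp(\ln^{O(1)}n)$ has success probability at least $\exp(-\ln^{O(1)}n)$ on $\Omega(n,\lfloor\alpha n\rfloor)$ for all large $n$. Let $\alpha^*$ be the supremum of the reachable densities. Above $\alpha^*$, by definition, even this weak form of success is impossible. Applying Theorem 2.1 with $s+\ln(n/p)$ in place of $s$ describes the other side.

**Corollary.** *At every density below $\alpha^*$ there is an always correct algorithm whose running time $T$ satisfies*
$$\Pr[T>\exp(s^{C'})]\le e^{-s}\qquad\text{for all }s\ge\ln n,$$
*for some constant $C'$ and all large $n$.*

This is Levin's condition, with "quasi-polynomial" in place of "polynomial". The analysis has two further consequences.

**Theorem 2.2.** *In the setting of Theorem 2.1, let $p>0$ be the probability that an instance from $\Omega(n,m)$ is satisfiable. For $s\ge\ln(n/p)$, the probability that $\Phi\in\Omega(n,M)$ is unsatisfiable, while every set of at most $s^C$ of its constraints is satisfiable, is at most $e^{-s}$.*

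**Theorem 2.3.** *In the setting of Theorem 2.1, let $M+r\le(1-\varepsilon)m$. With probability at least $1-1/n$, the instance $\Phi\in\Omega(n,M)$ has the following property. For every list $\Psi$ of $r$ constraints, even one chosen with knowledge of $\Phi$, BOOST$(\Phi+\Psi)$ halts by stage $(\ln(K^rn^2/p))^C$ with probability at least $1-1/n$.*

## 3. Notation and useful results

Instances are multisets of constraints, and $n$ is always large. A *literal* is a pair $(v,a)\in[n]\times D$. An assignment $x$ *avoids* it if $x_v\ne a$, and avoids a set of literals if it avoids each of them. We put
$$\kappa=n^{1/(10k)}.$$

A trial is *successful* if its output satisfies all $m$ constraints given to $A$. For $E\subseteq D^n$, let $f(G,E)$ be the probability that a trial on $G$ is successful and has its output in $E$. Write $f(G)=f(G,D^n)$. Then $f(\emptyset)=p$. Exposing the first added constraints gives
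$$f(G)=\mathbb E_c\, f(G+c),\qquad f(G,E)\ge K^{-|X|}f(G+X,E), \tag{1}$$
where $c$ is a uniform constraint and all the instances involved have size at most $m$.

In the *Poisson model* of mean $M$, each constraint occurs an independent $\mathrm{Po}(M/K)$ number of times. Conditioning on the total shows that the probability of an event in $\Omega(n,M)$ is at most $O(\sqrt n)$ times its probability in this model.

If some constant tuple belongs to every relation of $\Gamma$, then BOOST halts at once. We therefore assume throughout:
$$\text{for every }w\in D,\text{ some relation of }\Gamma\text{ excludes }(w,\dots,w). \tag{2}$$

We need the following form of the theorem of Frankston, Kahn, Narayanan and Park [15], which builds on [5].

**Proposition 3.1 (spread lemma).** *There is an absolute constant $C_0$ with the following property. Let $\Pi$ be a random subset of a finite set, with $|\Pi|\le h$ for some $h\ge2$. Suppose that $\Pr[J\subseteq\Pi]\le\pi^{|J|}$ for every set $J$. If each element is selected independently with probability at least $\min(1,C_0\pi\ln h)$, then with probability at least $1/2$ the selected elements include a member of the support of $\Pi$.*

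The next lemma combines this with a replacement argument. The idea of replacing one restriction by many random constraints, by counting frozen variables, is taken from [20].

**Lemma 3.2.** *Let $\Pi$ be a random set of literals such that $\Pr[J\subseteq\Pi]\le(\kappa^2/n)^{|J|}$ for every $J$. Let $\Sigma$ be the set of assignments that avoid no member of its support. Then the probability that $\lceil\varepsilon m\rceil$ random constraints have a solution in $\Sigma$ is at most $(3/4)^{\sqrt n}$.*

**Proof.** Let $j=\lceil\kappa^3\rceil$. A sample of $\mathrm{Po}(j/2)$ uniform literals contains each literal independently with probability
$$1-e^{-j/(2qn)}\ge C_0(\kappa^2/n)\ln(qn).$$
Its size exceeds $j$ with probability $o(1)$. By Proposition 3.1, therefore, $j$ independent uniform literals include a member of the support with probability at least $3/8$. When this happens, no assignment in $\Sigma$ avoids all of them.

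Say that a restriction *kills* a set $\Sigma'$ if no member of $\Sigma'$ obeys it. Suppose that avoiding one random literal kills a nonempty $\Sigma'$ with probability $\beta>1/(8j)$. Then for some value $w$, at least $\beta n$ variables equal $w$ throughout $\Sigma'$. By (2), one random constraint kills $\Sigma'$ with probability at least $(\beta/2)^k/|\Gamma|$. So a suitable number $g=O(j^k\ln j)$ of random constraints kills it with probability at least $1-1/(8j)$.

It follows that for every $\Sigma'$, replacing one random literal by $g$ random constraints lowers the killing probability by at most $1/(8j)$. Replace the $j$ literals one at a time, conditioning each time on all the other restrictions. We find that $jg$ random constraints kill $\Sigma$ with probability at least $3/8-1/8=1/4$.

Since $jg=O(n^{0.45}\ln n)$, our constraints contain at least $\sqrt n$ independent blocks of this size. ∎

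## 4. The Deletion Lemma

The first step shows that $A$ has a reasonable chance on almost every instance, once a few constraints are deleted. It holds for every template.

**Lemma 4.1 (the Deletion Lemma).** *There is a constant $C_1$ with the following property. Let $\ln(n/p)\le s\le\sqrt n$ and $M\le(1-\varepsilon)m$. With probability at least $1-3e^{-s}$, an instance $\Phi\in\Omega(n,M)$ contains a set $Y$ such that*
$$|Y|\le C_1s,\qquad f(\Phi-Y)\ge e^{-C_1s}.$$

**Proof.** Let $c_1,c_2,\dots$ be independent uniform constraints, of which $\Phi$ is the first $M$. Put $\delta=\varepsilon/2$ and $\lambda=1-\delta$. We build an instance $G$ by rejection sampling, starting from $\emptyset$ and stopping when $|G|=m$.

For the current $G$, let $\xi(c)=f(G+c)/f(G)$. By (1), $\mathbb E\xi=1$ and $0\le\xi\le K$. One round is as follows.

1. Draw $\theta$ uniformly from $(0,K)$.
2. If $\theta<\lambda$, the candidate is the next unused $c_i$, and is called *real*. Otherwise it is a fresh uniform constraint, called *dummy*.
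3. Add the candidate $c$ to $G$ if $\theta<\xi(c)$.

Each round adds a constraint with probability $1/K$, and $f(G)$ stays positive. Put $\zeta=(\xi-\lambda)_+/\delta$. The next constraint added is a real copy of $c$ with probability $\min(\xi(c),\lambda)/K$. It is a dummy copy of $c$ with probability $\delta\zeta(c)/K$.

The *transcript* is the sequence of added constraints, each marked real or dummy. Let $Q$ be its law. Let $P$ be the law under which the constraints are independent and uniform, and each is independently marked real with probability $\lambda$. For every transcript,
$$Q\le\Lambda\cdot P, \tag{3}$$
where $\Lambda$ is the product of the values of $\zeta$ at the added dummy constraints.

Let $N$ count the rejected real candidates. We claim that, for a small constant $\gamma\in(0,1/2)$, both
$$W_1=(1+\gamma)^Nf(G)^{-1/2}\qquad\text{and}\qquad W_2=\Lambda^\gamma f(G)^{-1/2}$$
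are supermartingales. Their expected relative changes in one round, multiplied by $K$, are
$$\mathbb E\big[\sqrt\xi-\xi+\gamma(\lambda-\xi)_+\big]\qquad\text{and}\qquad\mathbb E\big[\sqrt\xi-\xi+\delta\zeta(\zeta^\gamma-1)/\sqrt\xi\big].$$
Terms with a factor $\zeta=0$ are read as zero.

We have $\mathbb E[\sqrt\xi-\xi]=-\frac12\mathbb E(\sqrt\xi-1)^2$, and concavity gives $\zeta^\gamma-1\le2\gamma(\sqrt\zeta-1)$. Since $\mathbb E[\xi-1]=0$, the two expressions are at most $\mathbb E[-\frac12(\sqrt\xi-1)^2+\gamma g_i(\xi)]$, where
$$g_1(\xi)=(\lambda-\xi)_+,\qquad g_2(\xi)=\frac{2\delta\zeta(\sqrt\zeta-1)}{\sqrt\xi}-(\xi-1).$$
Both functions are continuous on $[0,\infty)$ and are $O(\xi)$ at infinity. Both are smooth near $\xi=1$, where they vanish together with their first derivatives. Hence $g_i(\xi)\le C'(\sqrt\xi-1)^2$ for a constant $C'$ depending only on $\varepsilon$. This proves the claim.

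Both supermartingales start at $p^{-1/2}\le e^s$. Outside an event of probability $2e^{-s}$, both end below $e^{2s}$. As $f\le1$, the final values then satisfy
$$N\le\frac{2s}{\ln(1+\gamma)},\qquad\Lambda\le e^{2s/\gamma},\qquad f(G)\ge e^{-4s}. \tag{4}$$

Let $G_i$ consist of the first $i$ real constraints of the transcript. Call a transcript *poor* if either

- it has fewer than $M$ real constraints, or
- $f(G)\ge e^{-4s}$, while $f(G_i)<e^{-C_1s}$ for some $i\le M$.

Under $P$, the conditional expectation of $f(G)$ given the marks and $G_i$ is $f(G_i)$. The Chernoff and Markov inequalities give
$$P(\text{poor})\le e^{-\Omega(n)}+(M+1)e^{4s-C_1s}.$$
By (3), if $C_1$ is large, the $Q$-probability of a poor transcript with $\Lambda\le e^{2s/\gamma}$ is at most $e^{-s}$.

Suppose that (4) holds and the transcript is not poor. Then all of $c_1,\dots,c_M$ were candidates. Let $Y$ be those that were rejected. We have $|Y|\le N\le C_1s$ and $\Phi-Y=G_{M-|Y|}$, which proves the lemma. ∎

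### 4.1. Comments on the Deletion Lemma

Guiding a sample by conditional success probabilities is the method of [13]. Here the spare $\varepsilon m$ constraints absorb all the small changes in those probabilities. This is why $O(s)$ deletions suffice, instead of about $\sqrt{ns}$.

The lemma gives no control over where $Y$ lies. The algorithm may fail precisely around rare features of the instance, and may never satisfy the constraints of $Y$ when they are withheld. The rest of the proof deals with this.

## 5. The proof outline

We remove a neighborhood of $Y$ of size $s^{O(1)}$, run $A$ on the remainder, and fill in the removed part.

- Lemma 6.1 disposes of the Boolean templates in which one value can force very many others.
- Lemma 6.2 shows that, for a random boundary, all but $t$ of the attachment points are free. Any values on them are compatible with the output of $A$ with probability $\exp(-s^{O(1)})$.
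- Lemma 6.3 finds a neighborhood that consists of a small core with trees attached, and whose boundary behaves as a random one.
- Lemma 6.4 shows that $t$ fixed leaves cannot constrain the core if the trees are deep enough.

So either the core is unsatisfiable, or any solution of the core can be joined to an output of $A$.

## 6. The key lemmas

Say that $x_i=a$ *forces* $x_j=a'$ in $R$, where $i\ne j$, if every tuple of $R$ with $x_i=a$ has $x_j=a'$. Define the $q\times q$ matrix
$$H_{aa'}(\alpha)=\frac{\alpha}{|\Gamma|}\,\#\{(R,i,j):x_i=a\text{ forces }x_j=a'\text{ in }R\},$$
and let $\rho(\alpha)$ be its spectral radius. For a flexible template with $q\ge3$, nothing is forced and $H=0$.

**Lemma 6.1.** *Let $\Gamma$ be Boolean. If $\Gamma$ is not flexible, or if $\rho(\alpha)>1$, then an instance from $\Omega(n,m)$ is satisfiable with probability at most $\exp(-n^{\Omega(1)})$.*

**Proof.** Fix $\alpha'<\alpha$ close to $\alpha$. Except with probability $e^{-\Omega(n)}$, the instance contains a Poisson instance of mean $\alpha'n$ and an independent second part with $\Omega(n)$ constraints.

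Let $L=\lceil n^{1-1/(2k)}\rceil$. A fixed assignment to $L$ variables gives at least half of them the same value. By (2), it extends to a solution of the second part with probability $e^{-\Omega(\sqrt n)}$. It is thus enough to find two such partial assignments, determined by the first part, such that each solution of the first part extends one of them.

If $\Gamma$ is not flexible, some relation excludes a value at some position. The first part then fixes $\Omega(n)$ variables, except with probability $e^{-\Omega(n)}$.

Otherwise we may assume $\rho(\alpha')>1$. Contraposition gives $H_{00}=H_{11}$. Hence $H(\alpha')$ is irreducible or has both diagonal entries greater than one.

Follow the values forced by $v=a$, using only constraints whose other variables are new. Until $L$ variables are reached, this dominates a two-type branching process with mean matrix $(1-o(1))H(\alpha')$. It is supercritical from either type. So $v=a$ forces $L$ variables with probability bounded below. The events for $a=0$ and $a=1$ are increasing, so by Harris's inequality both occur with probability bounded below.

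Testing both events exposes only the constraints at $O(L)$ variables. Delete these variables and repeat, up to $n^{1/(4k)}$ times. Only $o(n)$ variables are deleted in total, and each attempt sees a fresh Poisson instance on the others. Some attempt succeeds, except with probability $\exp(-\Omega(n^{1/(4k)}))$. ∎

**For the rest of this section, $\Gamma$ is flexible and $\rho(\alpha)\le1$.**

Let $\ln^2n\le b\le\kappa^{1/3}$. Fix disjoint sets of variables $B$ and $O$, with $|B|\le b$ and $|O|\ge n-b$. Fix also an instance $G$ on $O$ with at most $(1-\varepsilon)m$ constraints.

For $v\in B$, the *star* $S_v$ consists of those constraints of a Poisson instance that contain $v$ and $k-1$ variables of $O$. The stars are independent. The family $S=(S_v)_{v\in B}$ is *regular* if it has at most $b$ constraints in total and no variable of $O$ occurs in it twice.

For $\tau\in D^B$, let $E(S,\tau)$ be the set of assignments that satisfy all the stars once their values on $B$ are replaced by $\tau$.

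**Definition.** $S$ is *$t$-bad* if it is regular and there is a $\tau$ such that:

1. $f(G,E(S,\tau))\ge e^{-b^2}$;
2. for every $T\subseteq B$ with $|T|\le t$, some $\tau'$ that agrees with $\tau$ on $T$ has $f(G,E(S,\tau'))<e^{-2b^2}$.

**Intuition:** If a regular family is not bad, then every attainable pattern on $B$ can be changed at will outside $t$ places and remain attainable.

**Lemma 6.2.** $\Pr[S\text{ is }t\text{-bad}]\le\kappa^{-t}$.

**Proof.** Suppose not. Choose a witness $\tau_S$ for each bad $S$. As in [5], we pass to a part of the bad families that is spread. Choose $T\subseteq B$, stars $\sigma=(\sigma_v)_{v\in T}$ and values $\tau_0\in D^T$ to maximize
$$\kappa^{-|T|}\Pr\big[S\text{ is bad and }\tau_S|_T=\tau_0\ \big|\ S_T=\sigma\big].$$
Comparison with $T=\emptyset$ gives $|T|<t$. Let $\nu$ be the law of $S$ given that $S_T=\sigma$, that $S$ is bad, and that $\tau_S|_T=\tau_0$.

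Let $T'\subseteq B\setminus T$. Apply maximality to $T\cup T'$ and sum over the $q^{|T'|}$ patterns on $T'$. This gives, for every $\sigma'$,
$$\nu(S_{T'}=\sigma')\le(q\kappa)^{|T'|}\Pr[S_{T'}=\sigma']. \tag{5}$$

Each $S$ in the support of $\nu$ is bad, so it has a pattern $\tau'_S$ extending $\tau_0$ with
$$f(G,E(S,\tau'_S))<e^{-2b^2}. \tag{6}$$
Apply flexibility to every constraint of $S_v$, for $v\notin T$, with the value $\tau'_S(v)$ at $v$. This gives a set $\Pi(S)$ of literals, on distinct variables of $O$. Any assignment that avoids $\Pi(S)$ satisfies these stars when their centers receive the values $\tau'_S$.

We check that $\Pi(S)$ is spread under $\nu$. Let $J$ consist of $j$ literals, which we may assume to be on distinct variables. There are at most $b^j$ ways to assign these variables to stars outside $T$, and each way involves at most $j$ stars.

Under the original law, condition on the sizes of these stars, each being at most $b$. Each position in a constraint is then uniform over at least $n/2$ variables, given the other positions. So the variables of $J$ occur in their assigned stars with probability at most $(2kb/n)^j$. By (5),
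$$\nu\big(J\subseteq\Pi(S)\big)\le\left(\frac{2qkb^2\kappa}{n}\right)^j\le\left(\frac{\kappa^2}{n}\right)^j.$$
Let $\Sigma$ be the set of assignments that avoid no $\Pi(S)$ with $S$ in the support of $\nu$. A trial on $G$ adds at least $\varepsilon m$ random constraints, so Lemma 3.2 gives
$$f(G,\Sigma)\le(3/4)^{\sqrt n}.$$

Let $E_0$ be the set of assignments that satisfy the stars $\sigma$ when their centers receive the values $\tau_0$. It contains $E(S,\tau_S)$ for every $S$ in the support, so $f(G,E_0)\ge e^{-b^2}$.

On the other hand, each member of $E_0\setminus\Sigma$ lies in some $E(S,\tau'_S)$. There are at most $(K+1)^b\le e^{b^2}/2$ regular families. By (6),
$$f(G,E_0)\le\tfrac12e^{-b^2}+(3/4)^{\sqrt n}<e^{-b^2},$$
a contradiction. ∎

We now describe the neighborhood to be removed. Let $s$ be an integer with $\ln n\le s\le n^c$, where $c>0$ is a small constant. Put
$$t=20ks^5,\qquad d=\lceil6\log_2s\rceil+1,$$
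so that $t<2^{d-1}$.

The *exploration from $U\subseteq[n]$* builds a forest. It gives each literal of a discovered variable a *level* $\ell(v,a)$, and we put $\ell(v)=\min_a\ell(v,a)$. Initially the discovered variables are the *roots* $U$, and all their literals have level $0$.

To *process* $v$, reveal all the unrevealed constraints that contain it, and examine them in turn.

- A constraint that lies inside $U$ is set aside.
- Any other constraint that contains a second discovered variable is a *collision*, and the exploration stops.
- Otherwise the remaining $k-1$ variables are discovered and become children of $v$. For a child $u$, the level $\ell(u,a')$ is the minimum of $\ell(v)+1$ and of all $\ell(v,a)$ such that $v=a$ forces $u=a'$ in this constraint.

In the first phase we process variables of level less than $d$, in a fixed order of priority, until none is left. Let $I$ be the set of processed variables. Let $B$ be the set of the other discovered variables, all of level $d$. In the second phase we process $B$ and stop.

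The set $U$ is *clean* if neither phase has a collision. In that case put $O=[n]\setminus(I\cup B)$. The instance then consists of four parts: the constraints inside $U$, the forest constraints inside $I\cup B$, the stars $S_v$ for $v\in B$, and an instance $G$ on $O$.

**Lemma 6.3.** *There is a constant $C_2\ge7$ such that the following holds, with $b=\lceil s^{C_2}\rceil$, if $c$ is small enough. With probability $1-O(\sqrt n\,e^{-s})$ over $\Phi\in\Omega(n,M)$, every set $U_0$ of at most $kC_1s$ variables is contained in a clean set $U$ such that:*

1. *its exploration reveals at most $b$ constraints and discovers at most $b$ variables;*
2. *its family of stars is regular and is not $t$-bad for $G$.*

**Proof.** It suffices to exclude events of total probability $O(e^{-s})$ in the Poisson model.

*Size.* Fix $U$ with $|U|\le s^5$. Its exploration is dominated by a branching process in which each variable has, for each relation and position, an independent $\mathrm{Po}((1-\varepsilon)\alpha/|\Gamma|)$ number of constraints.

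Cut this forest into *clusters* wherever the level increases. All the literals of the top variable of a cluster have the same level. The cluster consists of the descendants reached from these literals by chains of forcing, so the clusters are independent and identically distributed.

The chains from one literal form a branching process with mean matrix $H((1-\varepsilon)\alpha)$, whose spectral radius is at most $1-\varepsilon$. Count all attached constraints as additional offspring that do not reproduce. The process is still subcritical and has compound Poisson offspring, so its total size has a finite exponential moment. By Hölder's inequality, so does the number of constraints attached to a cluster.

Hence there is a constant $C'$ such that $L$ clusters carry at most $C'L$ constraints, except with probability $e^{-L}$. They then produce at most $kC'L$ clusters at the next level. Start with the bound $L=s^7$ and iterate through levels $0,\dots,d$. This gives (i), for a suitable $C_2$, except with probability $(d+1)e^{-s^7}$.

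There are at most $e^{2s^6}$ sets $U$ of size at most $s^5$, so we may assume that (i) holds for all of them. We take $c$ small enough that $b\le\kappa^{1/3}$.

*Depth.* A downward path on which the level is constant carries a chain of forced literals. The expected number of such chains through $s^2$ distinct constraints is at most $n$ times the sum of the entries of $H((1-\varepsilon)\alpha)^{s^2}$. This is less than $e^{-s}$. We may therefore assume that every path from a root has $O(ds^2)$ constraints.

*Collisions.* Start from $U_0$. Suppose that the exploration from $U_i$ has a collision, at a constraint containing discovered variables $v$ and $v'$. Form an *ear* from this constraint and the constraints on the paths from $v$ and $v'$ to their roots. Add the variables of the ear to $U_i$ to obtain $U_{i+1}$.

During the first $s^2$ steps we have $|U_i|=O(ds^4)\le s^5$. An ear with $j$ constraints adds at most $(k-1)j-1$ variables, and shares no constraint with earlier ears. So after $i$ steps the union $Z$ of the ears satisfies
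$$|U_i|\le|U_0|+(k-1)|Z|-i. \tag{7}$$

View these successive explorations as a single process, listing each constraint when it is first revealed. Call a constraint *repeating* if at least two of its variables belong to $U_0$ or to earlier constraints. Every other constraint brings $k-1$ entirely new variables. If $z$ constraints are repeating, then
$$|U_i|\ge|U_0|+(k-1)(|Z|-z).$$
Together with (7), this gives $i\le(k-1)z$.

The first $s^2$ explorations reveal at most $s^2b\le n^{1/4}$ constraints. When a constraint is first revealed, its other variables are uniform among those not yet processed. Each of the first $n^{1/4}$ constraints is therefore repeating with conditional probability $O(n^{-3/4})$. The probability that at least $s^2/k$ of them are repeating is at most $n^{-s^2/(3k)}$.

There are only $n^{O(s)}$ choices of $U_0$. So we may assume that each of them leads to a clean set within $s^2$ steps.

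*Stars.* Fix $U$ with $|U|\le s^5$. Condition on a first phase that has no collision and satisfies $|I\cup B|\le b$. This phase examines only the constraints that meet $I$. Hence $G$ and the stars between $B$ and $O$ are independent, and have their original Poisson laws.

For each $G$ with at most $(1-\varepsilon)m$ constraints, Lemma 6.2 shows that the stars are $t$-bad with probability at most $\kappa^{-t}=n^{-2s^5}$. Larger $G$ do not occur in $\Omega(n,M)$. A union bound over the at most $(n+1)^{s^5}$ sets $U$ costs less than $e^{-s}$.

Finally, the stars of a clean set satisfying (i) are regular by definition. ∎

**Lemma 6.4.** *Let $U$ be clean, and let $T\subseteq B$ have size at most $t$. Suppose that $\tau\in D^B$ extends to a solution of the forest constraints. Then every assignment to $U$ extends to a solution of the forest constraints that agrees with $\tau$ on $T$.*

**Proof.** For $v\in(I\cup B)\setminus U$, let $D_v$ be the set of values of $v$ that extend to a solution of the forest constraints below $v$ agreeing with $\tau$ on $T$. By hypothesis $D_v\ne\emptyset$. Call $v$ *rigid* if $|D_v|=1$. By flexibility, a constraint with no rigid child permits every value of its parent.

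Let $t_v$ be the number of members of $T$ at or below $v$. We prove, from the leaves up, that
$$\text{if }v\text{ is rigid and }a\notin D_v,\text{ then }t_v\ge2^{d-\ell(v,a)}. \tag{8}$$
A rigid variable of $B$ belongs to $T$ and has level $d$, so (8) holds for it. A rigid $v\in I\setminus U$ has at least one rigid child. There are two cases.

*Two or more rigid children.* All their literals have level at most $\ell(v)+1$. By induction,
$$t_v\ge2\cdot2^{d-\ell(v)-1}\ge2^{d-\ell(v,a)}.$$

*Exactly one rigid child $u$, with $D_u=\{a'\}$.* Apply flexibility at the position of $u$, with the value $a'$. The other children in that constraint can avoid their forbidden values, so $|D_v|\ge q-1$. Thus $q=2$, and all the other children are unrestricted.

Since $a\notin D_v$, no tuple of the constraint has $v=a$ and $u=a'$. So $v=a$ forces $u$ to its other value $a''$, and $\ell(u,a'')\le\ell(v,a)$. Applying (8) to $(u,a'')$ gives (8) for $(v,a)$.

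The literals of a child of a root have level at most $1$. As $t<2^{d-1}$, no such child is rigid. Every assignment to the roots therefore extends. ∎

## 7. Putting it all together

We now prove Theorem 2.1. The cost of the stages is clear from Figure 1.

Since BOOST halts by stage $\max(n,M)$, the theorem is immediate when $s\ge n^{c'}$ for any fixed $c'>0$: take $C\ge2/c'$. This settles the cases of Lemma 6.1, in which $\ln(1/p)\ge n^{\Omega(1)}$.

We may thus assume that $\Gamma$ is flexible and $\rho(\alpha)\le1$. Let $s$ be an integer with $\ln(n/p)\le s\le n^c$, and let $b=\lceil s^{C_2}\rceil$. Suppose that $\Phi$ satisfies the conclusions of Lemmas 4.1 and 6.3.

Take $Y$ from Lemma 4.1. Take $U$ from Lemma 6.3, containing all the variables of $Y$, and let $I,B,S,G$ be given by its exploration. There are at most $b$ constraints inside $U$. If they are unsatisfiable, BOOST halts by stage $b$. Otherwise fix a solution $y$ of them.

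By the pigeonhole principle, some $\tau\in D^B$ satisfies
$$f\big(\Phi-Y,\{x:x|_B=\tau\}\big)\ge q^{-b}e^{-C_1s}.$$
The set $Y$ lies inside $U$. A successful trial on $\Phi-Y$ therefore satisfies the forest constraints and the stars. In particular, $\tau$ extends to a solution of the forest constraints.

The instance $\Phi-Y$ is obtained from $G$ by adding at most $b$ constraints. So (1) gives
$$f(G,E(S,\tau))\ge(qK)^{-b}e^{-C_1s}\ge e^{-b^2}.$$
Since $S$ is regular and not $t$-bad, there is a set $T$ of size at most $t$ such that
$$f(G,E(S,\tau'))\ge e^{-2b^2}\qquad\text{whenever }\tau'|_T=\tau|_T. \tag{9}$$

By Lemma 6.4, $y$ extends to an assignment $z$ on $I\cup B$ that satisfies the forest constraints and agrees with $\tau$ on $T$. Apply (9) to $\tau'=z|_B$. With probability at least $e^{-2b^2}$, a trial on $G$ returns a solution $x$ of $G$ that lies in $E(S,z|_B)$.

Replace the values of such an $x$ on $I\cup B$ by those of $z$. The result satisfies the constraints inside $U$, the forest constraints, the stars and $G$. It is a solution of $\Phi$, and it differs from $x$ in at most $b$ places.

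Stage $b$ performs at least $e^{3b^2}$ trials on $G$. It therefore halts, except with probability $\exp(-e^{b^2})$. Altogether,
$$\Pr[\text{BOOST does not halt by stage }b]\le3e^{-s}+O(\sqrt n\,e^{-s})+\exp(-e^{b^2})\le ne^{-s}.$$
For a general $s$ with $\ln(n/p)\le s\le n^{c/2}$, apply this with $\lceil2s\rceil$ in place of $s$. Since $s\ge\ln n$, the right side is then at most $e^{-s}$. Enlarging $C$ completes the proof. ∎

## 8. Proof of Theorem 2.2

Apply Theorem 2.1 with exhaustive search as $A$. On an unsatisfiable instance, BOOST can halt at stage $b$ only by finding an unsatisfiable set of at most $b$ constraints. ∎

## 9. Proof of Theorem 2.3

Put $s=\ln(K^rn^2/p)$. Call an instance *slow* if BOOST fails to halt on it by stage $s^C$ with probability greater than $1/n$. By Theorem 2.1 and Markov's inequality, an instance from $\Omega(n,M+r)$ is slow with probability at most $ne^{-s}$.

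Given its first $M$ constraints, each choice of the last $r$ has probability $K^{-r}$. Therefore
$$\Pr_{\Phi\in\Omega(n,M)}[\Phi+\Psi\text{ is slow for some }\Psi]\le K^rne^{-s}\le1/n.\qquad∎$$

## 10. Further discussions and open problems

Some assumption on the template is necessary. Divide a domain of size five into parts of sizes two and three. Take two binary relations, each requiring its arguments to lie in the same part. The first also requires inequality on the small part, and the second requires inequality on the large part.

Choose their frequencies and $\alpha$ so that the constraints of the first kind form a subcritical graph, while those of the second kind are not 3-colorable even at density $\alpha/2$. At density $\alpha$ the instance is satisfiable in the small part with probability bounded below. At density $\alpha/2$, with probability bounded below, a triangle of the first kind meets the giant component and the instance is unsatisfiable. Yet, with high probability, all its subinstances of polylogarithmic size are 3-colorable. So Theorem 2.2 fails for this template, and hence so does Theorem 2.1. It would be interesting to characterize the templates over larger domains for which they hold.

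Our overhead is quasi-polynomial even when $A$ runs in polynomial time and $p$ is constant. The Deletion Lemma has the right order of magnitude for a polynomial version, but the repair does not. Does a polynomial-time heuristic always give average polynomial time in Levin's original sense?

Finally, we have not located $\alpha^*$. Showing that it lies below the satisfiability threshold of $k$-SAT would imply $\mathrm P\ne\mathrm{NP}$. Theorem 2.1 does reduce what must be assumed in order to conclude that the problem is hard. If no errorless algorithm is fast on average at one density, then no higher density is reachable.

## References

[1] D. Achlioptas, A. Coja-Oghlan. Algorithmic barriers from phase transitions. FOCS 2008.

[2] D. Achlioptas, E. Friedgut. A sharp threshold for $k$-colorability. *Random Structures & Algorithms* 14 (1999).

[3] D. Achlioptas, F. Vorobyev. The random $k$-SAT threshold. arXiv:2612.21251.

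[4] D. Aggarwal, R. Gupta, Li Zeyong. Hardness amplification for (sparse) LPN. arXiv:2605.10056.

[5] R. Alweiss, S. Lovett, K. Wu, J. Zhang. Improved bounds for the sunflower lemma. *Annals of Mathematics* 194 (2021).

[6] A. Bogdanov, L. Trevisan. Average-case complexity. arXiv:cs/0606037.

[7] G. Bresler, B. Huang. The algorithmic phase transition of random $k$-SAT for low degree polynomials. FOCS 2021.

[8] G. Carenini. A polynomial scaling window for random $k$-SAT and a proof of the satisfiability conjecture. ECCC Report 229 (2026).

[9] P. Cheeseman, B. Kanefsky, W. Taylor. Where the really hard problems are. IJCAI 1991.

[10] A. Coja-Oghlan. A better algorithm for random $k$-SAT. *SIAM Journal on Computing* 39 (2010).

[11] N. Creignou, H. Daudé. Combinatorial sharpness criterion and phase transition classification for random CSPs. *Information and Computation* 190 (2004).

[12] J. Ding, A. Sly, N. Sun. Proof of the satisfiability conjecture for large $k$. *Annals of Mathematics* 196 (2022).

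[13] O. Etesami, S. Mahloujifar, M. Mahmoody. Computational concentration of measure: optimal bounds, reductions, and more. SODA 2020; arXiv:1907.05401.

[14] E. Friedgut, with an appendix by J. Bourgain. Sharp thresholds of graph properties, and the $k$-SAT problem. *Journal of the AMS* 12 (1999).

[15] K. Frankston, J. Kahn, B. Narayanan, J. Park. Thresholds versus fractional expectation-thresholds. *Annals of Mathematics* 194 (2021).

[16] S. Hirahara, N. Shimizu. Hardness self-amplification: simplified, optimized, and unified. STOC 2023.

[17] G. Istrate. The phase transition in random Horn satisfiability and its algorithmic implications. *Random Structures & Algorithms* 20 (2002).

[18] G. Istrate. Coarse and sharp thresholds of Boolean constraint satisfaction problems. arXiv:cs/0503083.

[19] L. Levin. Average case complete problems. *SIAM Journal on Computing* 15 (1986).

[20] OpenAI. A limiting satisfiability threshold for every fixed clause size. Preprint, 2026. See also the exposition by D. Gamarnik, arXiv:2611.10139.
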